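# Sharp Fairness Evaluation under Arbitrary Label Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Recidivism risk tools are audited against arrest, although the outcome of interest is offense. Fogliato, G'Sell and Chouldechova (2020) bounded the effect of this mismatch for one-sided noise, one fairness metric at a time, by placing the mislabelled defendants at the top or bottom of the score. We determine the joint identified set of these metrics for two-sided noise of any size, with any number of groups and any covariates. Every point of this set is attained when the mislabelled defendants fill a band of consecutive ranks of one linear index, with ties resolved recursively. For the logistic calibration test, we show that their technical assumption cannot be dropped, and we find the optimal margin by which their bounds must be widened without it. With $n$ defendants and $d$ polynomially bounded integer covariates, the exact bounds require $n^{O(d)}$ logistic fits. Under the Exponential Time Hypothesis, time $n^{o(d)}$ does not suffice even to decide whether the race coefficient can be positive.

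## 1 Introduction

A risk assessment instrument (RAI) is meant to predict whether a defendant will offend again. The data used to audit it record only whether the defendant was arrested again. Some offenses lead to no arrest, some arrests follow no offense, and both errors may vary with race. Fogliato, G'Sell and Chouldechova (2020), henceforth FGC, call this *target variable bias* (TVB). They ask what can be said about fairness with respect to offense when only the amount of TVB is specified.

Their answer uses two extreme configurations, in which the unobserved recidivists have the highest or the lowest scores. These give bounds on error rates, predictive values and the AUC. Under a condition on the design, they also bound the race coefficient in a logistic test of calibration. This leaves open which values of the metrics can occur together, what happens when the condition fails, and how to treat further covariates.

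We answer these questions, allowing errors of both kinds in every group.

- **Joint identification.** Sliding a band of mislabelled defendants along a linear index produces the whole joint identified set of the metrics (Theorem 3.1). For error rates, explicit inequalities describe this set at all thresholds at once (Proposition 3.2).
- **Calibration without the design condition.** Both extreme configurations can give the race coefficient the wrong sign. They are always correct up to $2\log\cosh(R\Delta/4)$, where $R$ is the range of the score and $\Delta$ is the difference between the two fitted slopes. This margin is optimal for every $R$ and $\Delta$ (Theorem 3.4).
- **Arbitrary covariates.** Bands give the sharp bounds (Theorem 3.3), and no part of the identified set can be discarded in advance (Proposition 3.5). The cost of computing the bounds has an exponent linear in the number of covariates (Theorem 3.6).

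### 1.1 Related work

Bounds under corrupted outcomes go back to Horowitz and Manski (1995). Claesen et al. (2015) bound confusion tables from positive and unlabeled data. For a single threshold, Obradović (2022) finds the sharp joint set of sensitivity and specificity under two-sided misclassification. Fawkes et al. (2024) recover and extend the error rate bounds of FGC by polynomial programming, for discrete predictions without observed covariates. The single-threshold case of our results is therefore known. These papers do not treat the logistic test.

For linear regression, Meyer et al. (2023) find the worst-case label errors by sorting, which is possible because the fit is linear in the labels. We show that logistic regression behaves differently. Moitra and Rohatgi (2023) prove a lower bound of the same form as ours for deleting observations in least squares. Our reduction adapts the encoding of cliques by linear inequalities due to Giannopoulos, Knauer and Rote (2009).

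Geometrically, our identified set is a translated weighted sum of the zonoid trimmed regions of Koshevoy and Mosler (1997). The description of its boundary by halfspaces is classical. To reach its interior we minimize over directions, an idea from Dupin's theorem on barycentric sections of convex bodies (see Patáková et al., 2020). We have not found the resulting band representation in earlier work.

## 2 Problem setup

We observe covariates $X$, a group $A$ from a finite set containing $w$ and $b$, and a binary outcome $Y$. The true outcome $Y^*$ is unobserved. The score is $S=S(X,A)$, and a threshold $s$ gives the classifier $\hat Y=\mathbf 1\{S>s\}$. The sensitivity parameters are the proportions of *hidden recidivists* and *false arrests*,
$$\alpha^a=\mathbb P(Y=0,Y^*=1\mid A=a),\qquad \delta^a=\mathbb P(Y=1,Y^*=0\mid A=a).$$
They determine the true prevalence $\pi^a=\mathbb E[Y\mid A=a]+\alpha^a-\delta^a$, which we take to lie in $(0,1)$. Upper bounds on these levels, or a budget shared between groups, are handled by taking a union over levels.

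Call $C=(A,Y)$ the *cell* of a defendant. The levels fix the mislabelled fraction $\rho_c$ of each cell $c$. A *noise rule* is a function
$$r=\mathbb P(Y^*\ne Y\mid X,A,Y)\in[0,1].$$
It is *admissible* if $\mathbb E[r\mid C=c]=\rho_c$ for every cell. Each admissible rule defines a law of $Y^*$ consistent with the data and the levels. A finite data set is the case where $\mathbb P$ is the empirical law, with the defendant's index included in $X$. There we call a $\{0,1\}$-valued admissible rule a *relabelling*.

**Our aim is to find all values that the fairness metrics can take together as $r$ ranges over the admissible rules.**

Let $\phi=\phi(X,A)\in\mathbb R^d$ be integrable, and put $\psi=(1-2Y)\phi$. Define
$$m(r)=\mathbb E[Y^*\phi]=\mathbb E[Y\phi]+\mathbb E[r\psi],\qquad K=\{m(r): r\text{ admissible}\}.$$
Once the levels are fixed, each metric studied by FGC is a function of $m(r)$ for suitable features.

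| Metric | Coordinates of $\phi$ |
|---|---|
| $FPR^*$, $FNR^*$, $PPV^*$ at threshold $s$ | $\mathbf 1\{A=a,\ S>s\}$ |
| $AUC^*$ | $\mathbf 1\{A=a\}\,G_a(S)$ |
| Logistic coefficients and their Wald or likelihood ratio tests | the regressors |
| Chi-squared calibration test | $\mathbf 1\{A=a,\ S=k\}$ |

Here $G_a(s)=\mathbb P(S<s\mid A=a)+\frac12\mathbb P(S=s\mid A=a)$. After stacking features, the joint identified set of any finite list of these metrics is an image of $K$.

### 2.1 Background

By the *FGC setting* we mean two groups with $\alpha^b=\delta^b=\delta^w=0$. Theorem 3.2 of FGC bounds $FPR^*$, $FNR^*$ and $PPV^*$ at one threshold. Its proof requires $\alpha^w$ to be small enough to fit on either side of that threshold. Their supplement also allows $\alpha^b>0$.

Their Proposition 3.4 concerns the logistic model $Y^*\sim S+A$. It states that the two extreme configurations give the bounds on the coefficients, subject to a condition that must be checked on each data set. They note that the argument does not readily extend to an additional covariate.

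## 3 Sensitivity analysis under two-sided target variable bias

We first state the general result and then take the metrics in turn. Proofs are given in the Supplement.

### 3.1 Joint identification

Fix a unit vector $v\in\mathbb R^d$ and a position $t\in[0,1]$. Let $U$ be the quantile rank of $v\cdot\psi$ within the defendant's cell. Ties are broken at random, so $U$ is uniform on $(0,1)$ in each cell. Put
$$I_c(t)=\big(t(1-\rho_c),\ t(1-\rho_c)+\rho_c\big],\qquad B_{v,t}=\mathbb P\big(U\in I_C(t)\mid C,\ v\cdot\psi\big).$$
The rule $B_{v,t}$ is admissible. In each cell it mislabels the defendants whose index lies between two cutoffs. It is fractional only on an atom of $v\cdot\psi$ that straddles an end of $I_c(t)$. We call these atoms *edges*. Each cell has at most two.

A *band rule* is specified by an orthonormal basis $v_1,\dots,v_d$ and positions $t_1,\dots,t_d$. Start from $B_{v_1,t_1}$. Treat each edge as a new cell, with the fractional value as its mislabelled fraction, and apply $B_{v_2,t_2}$ on these new cells. Continue until no edges or no directions remain.

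**Theorem 3.1.** *Let the distribution, the integrable features and the noise levels be arbitrary.*

1. *Every point of $K$ equals $m(r)$ for a band rule $r$. On the boundary of $K$ one can take $t_1=1$.*
2. *If $d=1$, or if no $v\cdot\phi$ with $v\neq0$ has an atom in a cell with $0<\rho_c<1$, then*
$$K=\{m(B_{v,t}): |v|=1,\ 0\le t\le1\}.$$
3. *Consider $n$ defendants, with levels that correspond to whole numbers of defendants. Let $D$ be the diameter of their feature vectors in any norm. Every point of $K$ lies within $dD/(2n)$ of $m(r)$ for a relabelling $r$ that flips consecutive defendants in each cell. The order is that of one index $v\cdot\phi$, with ties suitably arranged.*

The same direction and position serve all groups and both kinds of error.

When $\phi=S$, we call $B_{1,0}$ and $B_{1,1}$ the *extreme rules*. The second puts the hidden recidivists at the highest scores and the false arrests at the lowest, and the first does the reverse. In the FGC setting these are their two configurations.

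### 3.2 Error rate balance, predictive parity and accuracy equity

Fix a group, condition on it, and drop its superscript. Let $\mu_y(\cdot)=\mathbb P(Y=y,S\in\cdot)$ and $\nu(\cdot)=\mathbb P(Y^*=1,S\in\cdot)$. The measure $\nu$ determines the true ROC and calibration curves.

**Proposition 3.2.** *A measure $\nu$ arises from an admissible rule if and only if*
$$0\le\nu\le\mu_0+\mu_1,\qquad \nu(\mathbb R)=\pi,\qquad (\nu-\mu_1)^+(\mathbb R)\le\alpha\le(\nu\wedge\mu_0)(\mathbb R).$$
*Such measures can be chosen independently in the different groups.*

At a threshold $s$, write $p_{ij}=\mathbb P(Y=i,\hat Y=j)$ and $\tau=\nu((s,\infty))$. Then
$$FNR^*=1-\frac{\tau}{\pi},\qquad FPR^*=\frac{p_{01}+p_{11}-\tau}{1-\pi},\qquad PPV^*=\frac{\tau}{p_{01}+p_{11}}.$$

**Corollary 3.2.1.** *The exact range of $\tau$ is*
$$(\alpha-p_{00})^++(p_{11}-\delta)^+\ \le\ \tau\ \le\ \min(\alpha,p_{01})+p_{11}-(\delta-p_{10})^+.$$
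*The extreme rules attain these endpoints at all thresholds simultaneously. They also minimize and maximize $AUC^*$.*

For $\delta=0$ and $\alpha\le\min(p_{00},p_{01})$, the interval gives Theorem 3.2 of FGC. In general it is a form of Proposition 1 of Obradović (2022). Proposition 3.2 is strictly more informative than these intervals taken over all thresholds.

> **Example: two thresholds.** Let $S$ be uniform on $\{1,2,3\}$ in both groups, with $\mu_1^b=(0.10,0.15,0.20)$ and $\mu_1^w=(0.08,0.16,0.18)$. Take the FGC setting with $\alpha^w=0.03$, so that both prevalences are $0.45$.
>
> At the two thresholds, $\tau^w$ ranges over $[0.34,0.37]$ and $[0.18,0.21]$. These intervals contain the black values $0.35$ and $0.20$, so error rate balance is possible at each threshold separately. Balance at both would require $\nu^w=\mu_1^b$. Proposition 3.2 excludes this, because $(\nu^w-\mu_1^w)^+(\mathbb R)=0.04>\alpha^w$.

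### 3.3 Calibration testing via logistic regression

Let $\phi$ be a bounded vector of regressors, which may include $S$, other covariates and interactions. We fit the linear predictor $\eta=\kappa_A+\theta\cdot\phi$ by maximizing $\mathbb E[Y^*\eta-\log(1+e^\eta)]$. The model need not be correctly specified. The race coefficient is $\beta=\kappa_w-\kappa_b$. So that the coefficients are defined, we assume the maximizer exists and is unique for every admissible rule.

Write $\sigma(z)=1/(1+e^{-z})$, and let $\kappa_a(\theta)$ solve $\mathbb E[\sigma(\kappa+\theta\cdot\phi)\mid A=a]=\pi^a$. With $\eta=\kappa_A(\theta)+\theta\cdot\phi$, define
$$M(\theta)=\mathbb E[\sigma(\eta)\phi],\qquad \bar\phi_a(\theta)=\frac{\mathbb E[\sigma'(\eta)\phi\mid A=a]}{\mathbb E[\sigma'(\eta)\mid A=a]}.$$

**Theorem 3.3.** *The identified set of the coefficients is $\{(\kappa(\theta),\theta):M(\theta)\in K\}$, and each of its points is attained by a band rule. The sharp bounds on any linear combination of slopes are attained with $t_1=1$. Moreover,*
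$$\nabla_\theta\,\beta=\bar\phi_b-\bar\phi_w,$$
*and each sharp bound on $\beta$ is attained either with $t_1=1$ or at a point where $\bar\phi_w=\bar\phi_b$.*

For $\phi=S$, the condition of FGC is $\bar\phi_b\ge\bar\phi_w$, which makes $\beta$ monotone in $\theta$. (We read condition 3 of their proof with the logistic weights in all four sums, as their Hessian computation gives.) Without this condition their conclusion can fail.

> **Example: a reversed sign.** Take 100 white defendants at each of the scores $1,2,3$, of whom $9,10,9$ are rearrested. Take 210 black defendants at score $2$, of whom 50 are rearrested, so that their odds are $5/16$. Suppose there are 56 white hidden recidivists.
>
> If all 56 have score 3, the true counts are $(9,10,65)$. The fitted white probabilities are $(0.04,0.20,0.60)$: their odds form a geometric progression, and they reproduce the total $84$ and the difference $65-9$. The white odds at score 2 are $1/4$, so $\beta=\log(4/5)\approx-0.22$. By symmetry, the other extreme rule gives the same value.
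>
> If all 56 have score 2, the slope is zero and the white odds are $7/18$. Then $\beta=\log(56/45)\approx+0.22$.

The next result determines how far the two extreme rules can be from the truth.

**Theorem 3.4.** *Let $\phi=S$ take values in an interval of length $R$. Let $(\theta_-,\beta_-)$ and $(\theta_+,\beta_+)$ be the coefficients under the two extreme rules, and put $\Delta=\theta_+-\theta_-\ge0$. Every admissible rule satisfies*
$$\min(\beta_-,\beta_+)-2\log\cosh\frac{R\Delta}4\ \le\ \beta\ \le\ \max(\beta_-,\beta_+)+2\log\cosh\frac{R\Delta}4 .$$
*For no $R,\Delta>0$ can the margin be replaced by a smaller number, even in the FGC setting.*

The margin is at most $R^2\Delta^2/16$, and it uses only the two fits that FGC already compute. The proof applies to any subinterval of slopes. Evaluating $\beta$ at $J+1$ equally spaced slopes therefore gives the sharp bounds to within $R^2\Delta^2/(16J^2)$.

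One might hope that some smaller family of rules always contains the worst case. However, any point of $K$ can be the unique worst case.

**Proposition 3.5.** *In the FGC setting, let $z_1,\dots,z_N\in\mathbb R^d$ be the features of the white defendants with $Y=0$. Suppose $k$ of them are hidden recidivists, where $1\le k<N$. For every $x\in\mathbb R^d$, one can add black defendants and rearrested white defendants so that every admissible rule has a unique fit and satisfies*
$$\beta\ge0,\qquad\text{with equality if and only if }\ \textstyle\sum_i r_iz_i=x.$$

Consider a family of rules that is chosen from $z_1,\dots,z_N$ and $k$ alone and always contains a minimizer of $\beta$. By the proposition, it must reach every point of $K$. When the $z_i$ affinely span $\mathbb R^d$, this set has dimension $d$, which is the number of parameters in $(v,t)$.

### 3.4 Computing the calibration bounds

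The Exponential Time Hypothesis (ETH) asserts that 3-SAT cannot be solved in time subexponential in the number of variables.

**Theorem 3.6.** *Consider $n$ defendants with integer features in $[-L,L]^d$, where $L\ge1$.*

1. *The coefficient vectors of all relabellings can be listed using $(nL)^{O(d)}$ operations and at most $(2nL+1)^d$ logistic fits.*
2. *Fix any $\Gamma>0$. In the FGC setting with $L\le n$, it is NP-hard to distinguish data for which some relabelling gives $\beta\ge\Gamma$ from data for which every admissible rule gives $\beta\le-\Gamma$. Under ETH, no algorithm does so in time $f(d)\,n^{o(d)}$ for any computable $f$.*
3. *In the FGC setting with $d=1$ and scores written in binary, it is NP-hard to decide whether some relabelling gives $\beta\le0$.*

Thus, under ETH, the exponent in part 1 has the right order, even if a large additive error is allowed. Unless P = NP, the dependence of the exact computation on $L$ cannot be made polynomial in $\log L$.

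## 4 Conclusion

The two extreme configurations of FGC are the endpoints of a family of bands. The full family gives the joint identified set of the fairness metrics under arbitrary label noise. With the score as the only regressor, the endpoints remain valid for the race coefficient once the optimal margin is added. With many regressors, no efficient method can give even approximate sharp bounds on all data sets unless P = NP.

These results concern identification for a given distribution or data set. They do not account for sampling error in the identified set, and the examples are constructed rather than empirical.

## Organization of the Supplement

- §A.1: the band representation.
- §A.2: error rates and the AUC.
- §A.3: the logistic test.
- §A.4: computation.

## A Omitted proofs

### A.1 Joint identification

We use one fact from convex geometry (Schneider, 2014, Theorem 1.7.2). If $h$ is the support function of a compact convex set $Q$, then its one-sided derivative at $v\ne0$ in direction $u$ is
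$$h'(v;u)=\max\{u\cdot y: y\in Q,\ v\cdot y=h(v)\}.\tag{1}$$

*Proof of Theorem 3.1.* Fix an admissible $r$, and put $x=\mathbb E[r\psi]$.

**Step 1: support functions.** For a vector $\lambda=(\lambda_c)$ with entries in $[0,1]$, let
$$h_\lambda(v)=\max\{\mathbb E[g\,v\cdot\psi]:\ 0\le g\le1,\ \mathbb E[g\mid C=c]=\lambda_c\text{ for all }c\}.$$
The feasible functions $g$ form a convex weak\* compact subset of $L^\infty$. Hence $h_\lambda$ is the support function of the compact convex set of their moments $\mathbb E[g\psi]$. By the Neyman–Pearson lemma, a feasible $g$ is a maximizer exactly when, in each cell, it equals 1 above a $(1-\lambda_c)$-quantile of $v\cdot\psi$ and 0 below it.

For $u\in\mathbb R^d$, define the rank $U_u$ in the same way as $U$, but break ties in $v\cdot\psi$ first by $u\cdot\psi$ and only then at random. Given $(C,v\cdot\psi)$, the ranks $U_u$ and $U$ have the same law. Apply (1), and use the Neyman–Pearson lemma again on the atom at the quantile. This gives
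$$h_\lambda'(v;u)=\mathbb E\big[\mathbf 1\{U_u>1-\lambda_C\}\,u\cdot\psi\big].\tag{2}$$
The rank $U_u$ does not depend on $\lambda$.

**Step 2: choice of $v$ and $t$.** Define
$$H(v,t)=h_{1-t(1-\rho)}(v)-h_{(1-t)(1-\rho)}(v).$$
This is the sum over cells of $\mathbb P(C=c)$ times the integral over $I_c(t)$ of the quantile function of $v\cdot\psi$ in cell $c$. It is therefore continuous in $t$. It is also Lipschitz in $v$, uniformly in $t$. Hence
$$F(t)=\min_{|v|=1}\{H(v,t)-v\cdot x\}$$
is continuous.

Since $r$ is feasible for $\lambda=\rho$, we have $H(v,1)=h_\rho(v)\ge v\cdot x$. Since $1-r$ is feasible for $\lambda=1-\rho$, we have $H(v,0)=\mathbb E[v\cdot\psi]-h_{1-\rho}(v)\le v\cdot x$. Thus $F(0)\le0\le F(1)$. Choose $t$ with $F(t)=0$, and a unit vector $v$ attaining the minimum.

If $m(r)$ lies on the boundary of $K$, a supporting hyperplane shows that $F(1)=0$. In that case choose $t=1$.

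**Step 3: matching the moment.** The function $y\mapsto H(y,t)-y\cdot x$ is positively homogeneous and nonnegative, and it vanishes at $v$. Its directional derivatives at $v$ are therefore nonnegative. By (2), for every $u$,
$$u\cdot x\le u\cdot\mathbb E[g_u\psi],\qquad\text{where } g_u=\mathbb P(U_u\in I_C(t)\mid X,A,Y).\tag{3}$$
Each $g_u$ belongs to
$$\mathcal G=\{g:\ 0\le g\le1,\ \mathbb E[g\mid C,v\cdot\psi]=B_{v,t}\}.$$
This set is convex and weak\* compact, so $\{\mathbb E[g\psi]:g\in\mathcal G\}$ is convex and compact. By (3), no hyperplane strictly separates $x$ from it. Hence $x=\mathbb E[g\psi]$ for some $g\in\mathcal G$.

**Step 4: ties.** Off the edges, $B_{v,t}\in\{0,1\}$, which forces $g=B_{v,t}$ there. If there are no edges, we are done. If $d=1$, then $\psi$ is a function of $v\cdot\psi$, so $\mathbb E[g\psi]=\mathbb E[B_{v,t}\psi]$. This proves part 2, and also part 1 for $d=1$.

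For $d>1$, regard the edges as new cells. The restriction of $g$ is admissible for them. By induction on $d$, some band rule on these cells has the same moment as $g$ for the projection of $\psi$ onto $v^\perp$. It also has the same moment in direction $v$, because $v\cdot\psi$ is constant on each edge. Together with $(v_1,t_1)=(v,t)$, this proves part 1.

**Step 5: rounding.** Consider the polytope of admissible $g\in[0,1]^n$ that equal $B_{v,t}$ off the edges and satisfy $\mathbb E[g\psi]=x$. It is nonempty by Step 3. Take a vertex, and suppose its fractional coordinates lie in $J$ cells, with $f_c$ of them in cell $c$. These coordinates are determined by $d+J$ linear equations, so $\sum_c f_c\le d+J$.

In each of these cells the fractional coordinates have an integer sum $k_c$, so $f_c\ge2$. Round the largest $k_c$ of them up and the others down. The mass moved within the cell is at most
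$$k_c-k_c^2/f_c\le f_c/4\le(f_c-1)/2.$$
The total mass moved is at most $d/2$, so the moment changes by at most $dD/(2n)$. Only coordinates on edges have changed. The flipped defendants are therefore consecutive once ties are suitably arranged. ∎

### A.2 Error rates and accuracy equity

*Proof of Proposition 3.2.* Let $h(\cdot)=\mathbb P(Y=0,Y^*=1,S\in\cdot)$. This measure has mass $\alpha$ and satisfies $0\le h\le\mu_0$ and $0\le\nu-h\le\mu_1$. These inequalities imply $0\le\nu\le\mu_0+\mu_1$, and they are equivalent to
$$(\nu-\mu_1)^+\le h\le\nu\wedge\mu_0.\tag{4}$$
Taking total masses proves necessity.

Conversely, suppose $\nu$ satisfies the stated conditions. Then $(\nu-\mu_1)^+\le\nu\wedge\mu_0$, and some convex combination $h$ of these two measures has mass $\alpha$. It satisfies (4). Put
$$r=\frac{dh}{d\mu_0}(S)\ \text{ on }\{Y=0\},\qquad r=1-\frac{d(\nu-h)}{d\mu_1}(S)\ \text{ on }\{Y=1\}.$$
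This rule produces $\nu$. Its two error masses are $\alpha$ and $\mu_1(\mathbb R)-(\pi-\alpha)=\delta$, so it is admissible. Admissibility imposes no constraint across groups. ∎

*Proof of Corollary 3.2.1.* The mass of hidden recidivists above the threshold ranges over $[(\alpha-p_{00})^+,\min(\alpha,p_{01})]$. The mass of false arrests above it ranges independently over $[(\delta-p_{10})^+,\min(\delta,p_{11})]$. The value $\tau$ is $p_{11}$ plus the first mass minus the second, which gives the interval. The extreme rules attain its endpoints whatever the threshold.

Comparing a true recidivist with an independent member of the same group gives
$$\mathbb E[Y^*G_a(S)]=\pi^2/2+\pi(1-\pi)AUC^*.$$
Since $G_a$ is nondecreasing, the extreme rules minimize and maximize the left side. ∎

### A.3 Calibration via logistic regression

*Proof of Theorem 3.3.* The score equations are $\kappa_a=\kappa_a(\theta)$ and $M(\theta)=m(r)$. This gives the identified set, and Theorem 3.1 gives attainment by band rules.

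Implicit differentiation yields $\nabla\kappa_a=-\bar\phi_a$, and hence the formula for $\nabla\beta$. The Jacobian of $M$ is
$$\mathbb E\big[\sigma'(\eta)(\phi-\bar\phi_A)(\phi-\bar\phi_A)^{\mathsf T}\big].$$
Uniqueness of the fit means that no $u\cdot\phi$ with $u\ne0$ is a function of $A$. The Jacobian is therefore positive definite, and $M$ is a diffeomorphism onto an open set containing $K$. In particular, $M^{-1}(K)$ is compact and all bounds are attained.

At an extremum corresponding to an interior point of $K$, the gradient in $\theta$ vanishes. This is impossible for a nonzero linear function of $\theta$. For $\beta$ it means $\bar\phi_w=\bar\phi_b$. At boundary points of $K$, Theorem 3.1 allows $t_1=1$. ∎

*Proof of Theorem 3.4.* An affine change of $S$ preserves $\beta$ and $R\Delta$. We may therefore assume $S\in[0,1]$, so that the feasible slopes form an interval $[\theta_-,\theta_+]$ of length $\ell=R\Delta$.

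**The bound.** Fix a group, and put $u=\bar\phi_a=-\kappa_a'$. Let $\mathbb E_\theta$ denote expectation in this group after reweighting by $\sigma'(\eta)$. We have $d\eta/d\theta=S-u$ and $\sigma''=(1-2\sigma)\sigma'$. Hence
$$|u'|=\big|\mathbb E_\theta[(1-2\sigma(\eta))(S-u)^2]\big|\le\mathbb E_\theta[S^2]-u^2\le u(1-u).$$
If $u$ is ever 0 or 1, then $S$ is constant in the group and $u$ is constant. Otherwise $\operatorname{logit}u$ is 1-Lipschitz. Since $\max_z\{\sigma(z+y)-\sigma(z)\}=\tanh(y/4)$ for $y\ge0$, both cases give
$$|u(\theta)-u(\tilde\theta)|\le\tanh(|\theta-\tilde\theta|/4).\tag{5}$$

At an interior slope $\theta_0$, the difference between $\kappa_a$ and its chord over $[\theta_-,\theta_+]$ is $\int T(\theta)u'(\theta)\,d\theta$. Here $T$ is the tent function that vanishes at $\theta_\pm$ and peaks at $\theta_0$, with height
$$(\theta_0-\theta_-)(\theta_+-\theta_0)/\ell\le\ell/4.$$
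For $0\le y\le \ell/4$, the set $\{T>y\}$ is an interval of length at most $\ell-4y$. Integrating $u'$ over these intervals and using (5), we obtain
$$\Big|\int Tu'\Big|\le\int_0^{\ell/4}\tanh(\ell/4-y)\,dy=\log\cosh(\ell/4).$$
Apply this to both groups. Then $\beta$ lies within $2\log\cosh(\ell/4)$ of its chord, and the chord lies between $\beta_-$ and $\beta_+$.

**Optimality.** Take two groups of equal size in the FGC setting. In each, let $S=\pm R/2$ with equal probability, independently of $Y$. Let $\pi^w=\varepsilon$ and $\pi^b=1-\varepsilon^2$. The function $M$ is odd. For fixed $\theta$, as $\varepsilon\to0$,
$$\begin{aligned}
\kappa_w(\theta)&=\log\varepsilon-\log\cosh(R\theta/2)+o(1),\\
\kappa_b(\theta)&=-2\log\varepsilon+\log\cosh(R\theta/2)+o(1),\\
M(\theta)&=\tfrac{\varepsilon R}{4}\big(\tanh(R\theta/2)+o(1)\big).
\end{aligned}$$
Set $\alpha^w=4M(\Delta/2)/R$, which lies in $(0,\varepsilon)$ for small $\varepsilon$. Take the observed white prevalence to be $\varepsilon-\alpha^w$.

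The extreme rules have moments $\pm\alpha^wR/4=M(\pm\Delta/2)$, so their slopes are exactly $\pm\Delta/2$. The slope 0 is feasible, and
$$\beta(0)-\beta(\pm\Delta/2)\to2\log\cosh(R\Delta/4).\qquad∎$$

The remaining constructions use the usual criterion for existence of the fit (cf. Albert and Anderson, 1984). Let $y_i^*\in[0,1]$ be the probability that defendant $i$ has true label 1. Call $(\kappa,\theta)$ *separating* if $\eta_i\ge0$ whenever $y_i^*>0$ and $\eta_i\le0$ whenever $y_i^*<1$. If only zero is separating, the log-likelihood is strictly concave and tends to $-\infty$ along every ray. It then has a unique maximizer.

*Proof of Proposition 3.5.* Put $g=\sum_iz_i-x$, and choose an integer $\Lambda>\max_i\|z_i\|_1$. Complete the data as follows.

| Features | White | Black |
|---|---|---|
| $z_1,\dots,z_N$ | $Y=0$ | $Y=1$ |
| $-z_1,\dots,-z_N$ | $Y=1$ | $Y=1$ |
| $g$ | $Y=1$ | $Y=1$ |
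| $-g$ | $Y=1$ | $Y=0$ |
| $\pm\Lambda e_1,\dots,\pm\Lambda e_d$ | $Y=1$ | none |
| $0$ | $N$ defendants, all with $Y=1$ | $N+2d$ defendants, exactly $N-k-1$ with $Y=0$ |

Each group has $3N+2d+2$ members, with features symmetric about 0. Under any admissible rule, each group has $N-k$ true negatives, which is less than half its size.

**Existence.** A separating vector satisfies $\kappa_w\ge\Lambda\|\theta\|_\infty$. It also satisfies $\kappa_w+\theta\cdot z_i\le0$ for some $i$, since $k<N$. Hence $\theta=0$. Both labels occur in each group, so $\kappa=0$ as well.

**The sign of $\beta$.** By symmetry, $\kappa_b\le0$ would make the fitted black prevalence at most $1/2$. Thus $\kappa_b>0$. For $\kappa>0$,
$$\sigma(\kappa+y)+\sigma(\kappa-y)=1+\frac{\sinh\kappa}{\cosh\kappa+\cosh y}\le2\sigma(\kappa),$$
with equality only at $y=0$. The white features differ from the black features only in that $2d$ zeros are replaced by $\pm\Lambda e_j$. Therefore
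$$\sum_{\text{white}}\sigma(\kappa_b+\theta\cdot\phi_i)\le\sum_{\text{black}}\sigma(\kappa_b+\theta\cdot\phi_i)=\sum_{\text{white}}\sigma(\kappa_w+\theta\cdot\phi_i),$$
and the inequality is strict unless $\theta=0$. The equality holds because the groups have the same number of true positives. It follows that $\beta\ge0$, with equality exactly when $\theta=0$.

Finally, $M(0)=0$ by symmetry. Thus $\theta=0$ exactly when $\sum y_i^*\phi_i=0$. This sum equals $\sum_ir_iz_i-\sum_iz_i+g=\sum_ir_iz_i-x$. ∎

### A.4 Computation

*Proof of Theorem 3.6, part 1.* Process the defendants one at a time, cell by cell. Record the reachable pairs consisting of the partial sum $\sum Y_i^*\phi_i$ and the number of flips in the current cell. At the end of each cell, keep only the pairs with the required number of flips, and reset the count.

There are at most $(n+1)(2nL+1)^d$ pairs at each step. At the end we have all attainable sufficient statistics, of which there are at most $(2nL+1)^d$. Each determines one fit. ∎

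*Proof of part 3.* Subset Sum is NP-hard (Karp, 1972). It remains so when the number of chosen items is prescribed, as one sees by padding with zeros. Apply Proposition 3.5 with $d=1$, items $z_i$ and target $x$. The construction has polynomial size. Some relabelling gives $\beta\le0$ exactly when $k$ of the items sum to $x$. ∎

*Proof of part 2.* We reduce from deciding whether a graph on $\{1,\dots,q\}$ has a clique of size $k$. This problem is NP-hard (Karp, 1972). Under ETH it has no $f(k)q^{o(k)}$ algorithm (Chen et al., 2006). We may assume that $2\le k\le q$ and that the graph has an edge.

**Step 1: linear inequalities.** This step is the encoding of Giannopoulos, Knauer and Rote (2009), with a margin added. A *test* is a linear function $\ell$ of $\xi\in\mathbb R^k$ together with a set of integer targets. We use the following $T=k(k+1)/2$ tests:

- $\ell(\xi)=\xi_j$, with targets $1,\dots,q$, for each $j$;
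- $\ell(\xi)=\xi_i+q\xi_j$, with targets $x+qy$ over all ordered pairs of adjacent vertices $x,y$, for each $i<j$.

Let $E\ge T$ be the number of pairs consisting of a test $\ell$ and one of its targets $s$. To each pair attach the two affine forms
$$1\pm2(q+2)(\ell(\xi)-s).$$
They have two properties.

(a) If $\xi$ lists the vertices of a clique, at least $E+T$ forms are at least 1. Indeed, one form of every pair is at least 1, and both equal 1 when $\ell(\xi)=s$.

(b) If there is no clique, then for every $\xi$ at most $E+T-1$ forms exceed $-1$. To see this, note that both forms of a pair exceed $-1$ only if $|\ell(\xi)-s|<1/(q+2)$. This holds for at most one target of each test. If $E+T$ forms exceed $-1$, every test must have such a target. Let $x_j$ be the target for $\xi_j$, and let $x+qy$ be the target for $\xi_i+q\xi_j$. The triangle inequality gives $|x_i+qx_j-x-qy|<1$, so $(x_i,x_j)=(x,y)$. Then $x_1,\dots,x_k$ is a clique, a contradiction.

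**Step 2: the data.** Let $d=k+2$, with coordinates numbered $0,\dots,k+1$. Put $n_b=4E$ and $J=2(\lceil\Gamma\rceil+n_b+1)$. For each form $c_0+\sum_jc_j\xi_j$, create two black defendants with features
$$J\,(c_0,\ 3kq\,c_1,\ \dots,\ 3kq\,c_k,\ 0).$$
Give $Y=1$ to exactly $2(E+T)-1$ of the $n_b$ black defendants. When $\theta_0>0$, the product $\theta\cdot\phi$ for a black defendant equals $J\theta_0$ times the corresponding form, evaluated at $\xi_j=3kq\,\theta_j/\theta_0$.

Let $L$ be the largest absolute coordinate used, and put $N=1000d^2n_bL^2$. Place $N$ white defendants at each of $0,e_0,\dots,e_{k+1}$. The rearrested fraction is $3/4$ at $e_0$ and $1/2$ elsewhere. Let the number of hidden recidivists be $N/8$. Then $L\le n\le q^{O(1)}$, with an absolute exponent.

**Step 3: the white coefficients.** Fix an admissible rule. Let $f_*$ and $f_j$ be the fractions of true recidivists at $0$ and $e_j$. We have $f_0\in[3/4,7/8]$, and the other fractions lie in $[1/2,5/8]$. Both labels occur at each white location and in the black group. Hence only zero is separating, and the fit exists and is unique.

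The score equation for $\theta_j$ gives $|\sigma(\kappa_w+\theta_j)-f_j|\le n_bL/N$. The equation for $\kappa_w$ then gives
$$|\sigma(\kappa_w)-f_*|\le\frac{dn_bL}{N}=\frac1{1000dL}=:\varepsilon.$$
The logit is 12-Lipschitz on $[0.1,0.9]$. Therefore
$$|\kappa_w|\le1,\qquad|\theta_j-(\operatorname{logit}f_j-\operatorname{logit}f_*)|\le24\varepsilon.\tag{6}$$
In particular, $\theta_0\ge\log(9/5)-24\varepsilon>1/2$.

**Step 4: no clique.** By (b), at most $2(E+T)-2$ black defendants have $\theta\cdot\phi>-J\theta_0$. The fitted black probabilities sum to $2(E+T)-1$, so $n_b\,\sigma(\kappa_b-J\theta_0)\ge1$. This gives
$$\kappa_b\ge J/2-\log n_b\ge\Gamma+1.$$
Thus $\beta\le-\Gamma$ for every admissible rule.

**Step 5: a clique.** Let $x_1,\dots,x_k$ be a clique. Set $\theta_0^\circ=\log3$, and $\theta_j^\circ=x_j\log3/(3kq)$ for $1\le j\le k$. Place $\lfloor N(\sigma(\theta^\circ_j)-1/2)\rfloor$ hidden recidivists at each of $e_1,\dots,e_k$. This uses at most $N\log 3/12<N/8$ of them. Place the rest at $e_{k+1}$.

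By (6) and $1/N\le\varepsilon$, we have $|\theta_j-\theta_j^\circ|\le36\varepsilon$ for $0\le j\le k$. By (a), at least $2(E+T)$ black defendants therefore satisfy
$$\theta\cdot\phi\ge J\log3-36\varepsilon dL\ge J-1.$$
It follows that $2(E+T)\,\sigma(\kappa_b+J-1)\le2(E+T)-1$. Hence
$$\kappa_b\le\log n_b+1-J\le-\Gamma-1,$$
and this relabelling gives $\beta\ge\Gamma$.

The reduction takes polynomial time and has $d=k+2$. Both lower bounds follow. ∎
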